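# Sharp Conditions for Finite-Time Consensus in Directed Networks of Dynamic Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two fractional-power consensus protocols of Wang and Xiao are studied on general directed networks with unequal exponents. For the first protocol, the topology may be any bounded measurable function of time. Let $\rho_k$ be the amount of time in $[k,k+1]$ during which it has a spanning tree. We prove that consensus is reached in finite time if $\sum_k\rho_k^q=\infty$, where $q$ is an explicit function of the exponents, and that no weaker condition on $(\rho_k)$ guarantees even asymptotic consensus. No dwell time, balance condition or common root is assumed. For the second protocol on a fixed topology, we compute from the graph and the exponents a number $\Gamma$ such that finite-time consensus holds if and only if $\Gamma>1$. In particular, a spanning tree is not sufficient, which answers a question of Wang and Xiao. Convergence times of optimal order are obtained for both protocols.

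## I. Introduction

A consensus protocol is a local rule by which a group of agents brings its states to a common value. For the linear protocol of Olfati-Saber and Murray [3], the role of the communication topology is well understood. Ren and Beard [4] and Moreau [5] showed that spanning trees, even when assembled over bounded time intervals, lead to asymptotic agreement. Exact agreement in finite time requires non-Lipschitz feedback, such as the discontinuous protocols of Cortés [6] or the continuous ones of Hui, Haddad and Bhat [7].

In [1], Wang and Xiao analyzed two continuous protocols, reproduced as (2) and (3) below. Their main theorem states that (2) gives finite-time consensus on every fixed directed graph with a spanning tree. They treated (3) under symmetry or detail-balance assumptions. They left open the behavior of (2) under switching topology, and asked whether a spanning tree suffices for (3).

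Several extensions followed. In [2], the same authors showed that a sufficiently large total connected time is enough in undirected switching networks. Shang [8] extended the main theorem of [1] to other nonlinearities on fixed graphs. Cao and Ren [9] proved finite-time consensus for a version of (3) with a single exponent, on directed graphs that switch with a dwell time and always have a spanning tree. Xiao, Wang and Chen [10] gave sufficient conditions under directional link failure. Gómez-Gutiérrez et al. [11] gave sufficient conditions for protocols of type (2), with a common nonlinearity, on switching networks that may be disconnected. For asymptotic consensus, Cicolani, Continelli and Pignotti [12] recently allowed the activity of the edges of a fixed rooted graph to decay like $t^{-\beta}$, with $\beta$ at most the reciprocal of the depth of the graph.

These results give sufficient conditions. The contribution of this paper is to give necessary and sufficient ones, for arbitrary exponents.

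For protocol (2), we determine exactly how often a spanning tree must be present to guarantee finite-time consensus (Theorems 1 and 2). The root may change, the switching may be arbitrarily fast, and the times with a spanning tree may have density zero. The main theorem of [1] is the case of a constant topology. The same results hold for (3) when each agent uses one exponent.

For protocol (3) with edge-dependent exponents, we characterize the fixed networks that reach consensus in finite time (Theorem 3). For the other networks with a spanning tree, we find the worst-case type of decay. To our knowledge, neither characterization was known.

Unequal exponents make the agents move on widely separated time scales near agreement, so homogeneity arguments do not apply. As in the linear theory [5], [12], we measure disagreement by the range of the states and follow paths from a root. The additional step is to bound the total time for which an edge can join two prescribed distance scales. For protocol (3), we borrow the theorem on periods of sup-norm nonexpansive maps [13], [14] and the sup-convolution device from the theory of viscosity solutions [15].

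Section II fixes the terminology, and Section III formulates the problem. Section IV contains the main results. Examples are given in Section V, and Section VI concludes the paper.

## II. Preliminaries

All graphs are directed and have vertex set $\mathcal I_n=\{1,\dots,n\}$, $n\ge2$. If there is an edge from $j$ to $i$, then $j$ is a *neighbor* of $i$, and we write $j\in\mathcal N_i$. An edge *enters* a set $S$ if it goes from a vertex outside $S$ to a vertex in $S$. A *root* is a vertex from which every vertex can be reached by a path. A graph has a root if and only if it has a spanning tree, and it is then called *rooted*. If a nonempty set omits a root, some edge enters it.

*Notations:* Inequalities between vectors are componentwise. The all-ones vector is $\mathbf 1$, and $\mathbf 1_S$ is the indicator of a set $S$. The Lebesgue measure of $I\subset\mathbb R$ is $|I|$. We put $\operatorname{sig}(r)^\alpha=\operatorname{sign}(r)|r|^\alpha$ and
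$$M(\xi)=\max_i\xi_i,\qquad m(\xi)=\min_i\xi_i,\qquad D(\xi)=M(\xi)-m(\xi).$$
Along a trajectory $x(t)$, these are written $M(t)$, $m(t)$ and $D(t)$. We often use $(a+b)^\alpha\le a^\alpha+b^\alpha$ for $a,b\ge0$ and $0<\alpha<1$.

## III. Problem Formulation

Agent $i$ has state $x_i\in\mathbb R$ and dynamics
$$\dot x_i=u_i,\qquad i\in\mathcal I_n. \tag{1}$$
The protocols of [1] are
$$u_i=\operatorname{sig}\Big(\sum_j a_{ij}(t)(x_j-x_i)\Big)^{\alpha_i} \tag{2}$$
and
$$u_i=\sum_j a_{ij}(t)\operatorname{sig}(x_j-x_i)^{\alpha_{ij}}, \tag{3}$$
with constant exponents in $(0,1)$.

The weight matrix $A(t)=[a_{ij}(t)]$ is measurable, with $a_{ii}=0$ and $0\le a_{ij}\le\bar a$. Fix a threshold $\underline a>0$. The topology $\mathcal G(t)$ is defined by $\mathcal N_i(t)=\{j:a_{ij}(t)\ge\underline a\}$. Smaller weights act on the dynamics but do not count as edges. If $A$ is constant, $\underline a$ is its least positive entry.

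The *rooted time* of an interval $I$ is
$$R(I)=\big|\{t\in I:\mathcal G(t)\text{ is rooted}\}\big|.$$
We count instantaneous spanning trees because joint connectivity does not imply finite-time consensus [1, Example 1].

Solutions are locally absolutely continuous and satisfy (1) almost everywhere. A protocol *solves the consensus problem* if $D(t)\to0$ for every solution. It *solves the finite-time consensus problem* if, for every solution, $D(t)=0$ at some finite time. The first such time is the *convergence time*.

### A. Basic Properties and Lemmas

Write the closed loop as $\dot x=F(t,x)$. For both protocols, $F$ is odd in $x$, is unchanged when a multiple of $\mathbf 1$ is added to $x$, and satisfies
$$\xi_j-\xi_i\le\zeta_j-\zeta_i\ \text{ for all }j\quad\Longrightarrow\quad F_i(t,\xi)\le F_i(t,\zeta). \tag{4}$$
This gives the standard comparison principle for cooperative systems.

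**Property 1.** Through every point $(t_0,\xi)$, $t_0\ge0$, there passes a solution defined on $[0,\infty)$. If $y,z$ are locally absolutely continuous, with $\dot y\le F(t,y)$ and $\dot z\ge F(t,z)$ almost everywhere, then $\max_i(y_i-z_i)$ is non-increasing.

*Proof:* The field is measurable in $t$, continuous in $x$, and of at most linear growth. Existence in both time directions follows from Carathéodory's Theorem (in the Appendix). At almost every time, the derivative of $\max_i(y_i-z_i)$ equals $\dot y_i-\dot z_i$ for a maximizing index $i$. For this index, $y_j-y_i\le z_j-z_i$ for all $j$, so the derivative is nonpositive by (4). ∎

Thus the $l_\infty$ distance between two solutions is non-increasing, and solutions are unique forward in time. Comparison with the zero solution shows that $M(t)$ is non-increasing and $m(t)$ is non-decreasing. In particular, the state is constant once $D(t)=0$.

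**Lemma 1.** Consider protocol (2), or protocol (3) with $\alpha_{ij}=\alpha_i$. Let $c=\min\{1,\underline a\}$, $C=4\max\{1,n\bar a\}$ and $z_i=M(x)-x_i$. Then
$$-F_i(t,x)\ge c\max_{j\in\mathcal N_i(t)}z_j^{\alpha_i}-Cz_i^{\alpha_i},$$
where an empty maximum is zero.

*Proof:* For $a,b\ge0$ we have $\operatorname{sig}(a-b)^\alpha\ge a^\alpha-2b^\alpha$. If $a\ge b$, this follows from subadditivity. If $a<b$, the left side is at least $-b^\alpha\ge a^\alpha-2b^\alpha$.

For (2), take $a=\sum_ja_{ij}z_j$ and $b=z_i\sum_ja_{ij}$. For (3), take $a=z_j$ and $b=z_i$ in each term. ∎

The next lemma says that, on a fixed topology, large fast oscillations die out. The bound does not depend on the speeds of the agents.

**Lemma 2.** There is an integer $N\ge1$, depending only on $n$, with the following property. If $A$ is constant and $t_0<t_1$, then every solution satisfies
$$\|x(t_1+s)-x(t_1)\|_\infty\le\frac{D(t_0)}{64}\qquad\text{for }0\le s\le\frac{t_1-t_0}{N}.$$

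*Proof:* Let $\mathcal K$ be the set of $l_\infty$-nonexpansive self-maps of $[0,1]^n$. By the Arzelà–Ascoli theorem, it is compact in the uniform topology. By the Periodicity Theorem (in the Appendix), there is an integer $P\ge1$, depending only on $n$, such that
$$\varphi_k(f,\xi)=\|f^{k+P}(\xi)-f^k(\xi)\|_\infty$$
tends to zero at each point of $\mathcal K\times[0,1]^n$. The functions $\varphi_k$ are continuous and non-increasing in $k$. By Dini's theorem, there is $N\ge1$ with $\varphi_N\le1/64$ everywhere.

We may assume $D(t_0)>0$. By Property 1, the time-$s/P$ map of the system is a nonexpansive self-map of $[m(t_0),M(t_0)]^n$. Rescaling this cube gives
$$\|x(t+s)-x(t)\|_\infty\le D(t_0)/64\qquad\text{at }t=t_0+Ns/P\le t_1.$$
The left side is non-increasing in $t$, because $x(\cdot+s)$ is also a solution. ∎

## IV. Main Results

### A. Networks Under Protocol (2)

For $S\subset\mathcal I_n$, let $\sigma(S)=\sum_{j\in S}1/\alpha_j$. Define
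$$q=\max\{\alpha_i\sigma(S):i\in S\subsetneq\mathcal I_n\},\qquad \tau(d)=\max_i d^{1-\alpha_i}. \tag{5}$$
If the agents are labeled so that $\alpha_1\ge\dots\ge\alpha_n$, the maximum is attained at $i=1$ and $S=\mathcal I_n\setminus\{2\}$. Hence
$$q=1+\sum_{j=3}^n\frac{\alpha_1}{\alpha_j}.$$
For equal exponents, $q=n-1$.

**Theorem 1.** Apply protocol (2), or protocol (3) with $\alpha_{ij}=\alpha_i$. There is a constant $K$, depending only on $n$, $\underline a$, $\bar a$ and the exponents, with the following property. If a solution satisfies $D(T)>0$, then for any non-overlapping intervals $I_k\subset[0,T]$,
$$\sum_k\frac{R(I_k)^q}{(|I_k|+\tau_0)^{q-1}}\le K\tau_0,\qquad\text{where }\tau_0=\tau(D(0)). \tag{6}$$
In particular, the protocol solves the finite-time consensus problem whenever
$$\sum_{k=0}^\infty R([k,k+1])^q=\infty.$$

*Proof:* The proof has three steps. In the first two, we fix $\theta\in(0,1]$, $d>0$, and a compact interval $J$ on which $d/2\le D(t)\le d$. Let $\Delta_J$ be the decrease of $D$ over $J$.

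*Step 1: At each rooted time, some edge joins two prescribed scales.* Put $\varepsilon_S=(d/4)\theta^{\sigma(S)}$. Then $\varepsilon_\emptyset=d/4$, and
$$\varepsilon_{S\setminus\{i\}}^{\alpha_i}=\theta^{-1}\varepsilon_S^{\alpha_i}\qquad\text{for }i\in S. \tag{7}$$
Let $z_i(t)=M(t)-x_i(t)$. For $i\in S\subsetneq\mathcal I_n$, define
$$\mathcal T^+_{i,S}=\{t\in J:\ z_i(t)<\varepsilon_S,\text{ and }z_j(t)\ge\varepsilon_{S\setminus\{i\}}\text{ for some }j\in\mathcal N_i(t)\}.$$
Define $\mathcal T^-_{i,S}$ in the same way for the solution $-x$. In total there are at most $n2^n$ such sets. We claim that they cover the rooted times in $J$.

Let $i_0$ be a root of $\mathcal G(t)$. Its distance from $M(t)$ or from $m(t)$ is at least $d/4$. By symmetry, assume $z_{i_0}(t)\ge d/4$. Take a simple path $i_0,i_1,\dots,i_k$ ending at an agent with $z_{i_k}(t)=0$. Put $S_p=\{i_1,\dots,i_p\}$, and let $p$ be the least index with $z_{i_p}(t)<\varepsilon_{S_p}$. Then $p\ge1$ and $z_{i_{p-1}}(t)\ge\varepsilon_{S_{p-1}}$. Since $i_0\notin S_p$, the set $S_p$ is proper, and $t\in\mathcal T^+_{i_p,S_p}$.

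*Step 2: Each covering set has small measure.* Consider the absolutely continuous function
$$V(t)=\min\{z_i(t),\varepsilon_S\}\in[0,\varepsilon_S].$$
Almost everywhere on $\{z_i<\varepsilon_S\}$, we have $\dot V=\dot M-F_i$. Almost everywhere on the complement, $\dot V=0\ge\dot M$. By Lemma 1 and (7), almost everywhere on $J$,
$$\dot V\ge\dot M+c\,\theta^{-1}\varepsilon_S^{\alpha_i}\mathbf 1_{\mathcal T^+_{i,S}}-C\varepsilon_S^{\alpha_i}.$$
The decrease of $M$ over $J$ is at most $\Delta_J$. Integration therefore gives
$$c\,|\mathcal T^+_{i,S}|\le C\theta|J|+\theta\varepsilon_S^{1-\alpha_i}+\theta\varepsilon_S^{-\alpha_i}\Delta_J.$$
Here $\varepsilon_S^{1-\alpha_i}\le\tau(d)$. By (5), we also have $\varepsilon_S^{-\alpha_i}\le4\theta^{-q}\tau(d)/d$. The same estimates hold for $\mathcal T^-_{i,S}$. With $K_1=n2^nC/c$, Step 1 yields
$$R(J)\le K_1\Big(\theta|J|+\theta\tau(d)+\theta^{1-q}\,\tau(d)\frac{\Delta_J}{d}\Big). \tag{8}$$

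*Step 3: Summation over scales.* Let $d_l=2^{-l}D(0)$. Since $D$ is continuous and non-increasing and $D(T)>0$, the interval $[0,T]$ splits into finitely many consecutive intervals $J_l$ on which $d_l/2\le D\le d_l$. Moreover,
$$\sum_l\tau(d_l)\le K_2\tau_0,\qquad K_2=\big(1-2^{\max_i\alpha_i-1}\big)^{-1}.$$
For an interval $I\subset[0,T]$, put
$$w(I)=\sum_l\tau(d_l)\frac{\Delta_{I\cap J_l}}{d_l}.$$
Because the $I_k$ do not overlap, $\sum_kw(I_k)\le K_2\tau_0$. Applying (8) to each nonempty $I\cap J_l$ and adding, we get, for every $\theta\in(0,1]$,
$$R(I)\le K_1K_2\,\theta\,(|I|+\tau_0)+K_1\theta^{1-q}w(I).$$
If $R(I)>0$, choose $\theta=R(I)/\big(2K_1K_2(|I|+\tau_0)\big)$, which lies in $(0,1]$. The first term on the right becomes $R(I)/2$, so
$$\frac{R(I)^q}{(|I|+\tau_0)^{q-1}}\le2K_1(2K_1K_2)^{q-1}w(I).$$
This also holds if $R(I)=0$. Summing over the $I_k$ proves (6) with $K=(2K_1K_2)^q$.

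Finally, if $D(T)>0$ for all $T$, then (6) gives $\sum_kR([k,k+1])^q\le K\tau_0(1+\tau_0)^{q-1}<\infty$. This proves the last assertion. ∎

The condition in Theorem 1 is exact, for every $n$ and every choice of exponents.

**Theorem 2.** Fix $\alpha_1,\dots,\alpha_n$, one of the protocols in Theorem 1, and a sequence $\rho_k\in[0,1]$, $k\ge0$. Consider all networks, with any bounds $\underline a,\bar a$, such that $R([k,k+1])=\rho_k$ for all $k$. The following are equivalent:

(i) $\sum_k\rho_k^q=\infty$;

(ii) the protocol solves the finite-time consensus problem on all these networks;

(iii) the protocol solves the consensus problem on all these networks.

*Proof:* Theorem 1 gives (i)⇒(ii), and (ii)⇒(iii) is immediate. Suppose that $\sum_k\rho_k^q<\infty$. We construct a network violating (iii).

*Step 1: Two graphs.* Let $p=n-1$, and relabel the agents $0,1,\dots,p$ so that $q=\alpha_p\sum_{i=1}^p1/\alpha_i$. We use two graphs with unit weights.

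- In $\mathcal G_{\rm on}$, each agent $i\ge1$ has the single neighbor $i-1$.
- In $\mathcal G_{\rm off}$, each agent $1\le i<p$ has the single neighbor $p$.

There are no other edges. The first graph is rooted. The second is not, since agents $0$ and $p$ have no neighbors. On both graphs the two protocols coincide, and agent $0$ does not move.

*Step 2: One unit of time.* Let $K_3=2^p4^{q-1}$. We show that, for all sufficiently small $\rho\ge0$, there is a switching signal on $[0,1]$ with rooted time $\rho$ and the following property. For every $b\le1$,
$$x_0(0)=0,\quad \min_{i\ge1}x_i(0)\ge b\qquad\Longrightarrow\qquad\min_{i\ge1}x_i(1)\ge b-K_3\rho^q. \tag{9}$$

If $\rho=0$, use $\mathcal G_{\rm off}$ and compare with its equilibrium $(0,b,\dots,b)$. Otherwise let $\theta=2\rho\le1/2$, and define
$$\varepsilon_0=1,\qquad\varepsilon_i=2(2\theta)^{1/\alpha_i}\varepsilon_{i-1}\quad(1\le i<p),\qquad v_i=(2\varepsilon_{i-1})^{\alpha_i}\quad(1\le i\le p).$$
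Then $\varepsilon_i^{\alpha_i}=2\theta v_i$ for $1\le i<p$, and $v_p=2^{p\alpha_p}(4\rho)^{q-1}$.

Divide $[0,1/2]$ into equal periods of length $h$, so small that $\theta hv_i\le\varepsilon_i$ for $1\le i<p$. Use $\mathcal G_{\rm on}$ during the first fraction $\theta$ of each period, and $\mathcal G_{\rm off}$ at all other times in $[0,1]$. The rooted time is $\rho$.

For $1\le i<p$, define $e_i$ by $e_i(0)=\varepsilon_i$ and
$$\dot e_i=\begin{cases}v_i&\text{under }\mathcal G_{\rm on},\\ -\theta v_i/(1-\theta)&\text{under }\mathcal G_{\rm off},\ t<1/2,\\ -\operatorname{sig}(e_i)^{\alpha_i}&\text{for }t>1/2.\end{cases}$$
On $[0,1/2]$, the function $e_i$ is periodic and $\varepsilon_i\le e_i\le2\varepsilon_i$. After time $1/2$ it reaches zero within time $\varepsilon_i^{1-\alpha_i}/(1-\alpha_i)$. Thus $e_i(1)=0$ if $\rho$ is small enough.

Define $y_p$ by $y_p(0)=b$, with $\dot y_p=-v_p$ under $\mathcal G_{\rm on}$ and $\dot y_p=0$ under $\mathcal G_{\rm off}$. Put $y_0=0$, and $y_i=y_p-e_i$ for $1\le i<p$. We check that $\dot y\le F(t,y)$.

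Under $\mathcal G_{\rm on}$, we have $y_1-y_0\le1$, and $y_i-y_{i-1}\le e_{i-1}$ for $i\ge2$. Hence $y_i-y_{i-1}\le2\varepsilon_{i-1}$ for all $i\ge1$, and $F_i(t,y)\ge-v_i\ge\dot y_i$.

Under $\mathcal G_{\rm off}$, for $1\le i<p$, we have $\dot y_i=-\dot e_i\le e_i^{\alpha_i}=F_i(t,y)$. For $t<1/2$ this uses $\theta v_i/(1-\theta)\le2\theta v_i=\varepsilon_i^{\alpha_i}$. In all remaining cases, $\dot y_i=F_i=0$.

Since $y(0)\le x(0)$, Property 1 gives $x_i(1)\ge y_i(1)=b-\rho v_p$ for $i\ge1$. This proves (9).

*Step 3: Concatenation.* Choose $k_0$ so that Step 2 applies to every $\rho_k$ with $k\ge k_0$, and so that $K_3\sum_{k\ge k_0}\rho_k^q\le1/2$. On $[k,k+1]$ with $k\ge k_0$, use the signal of Step 2. For $k<k_0$, use $\mathcal G_{\rm on}$ for time $\rho_k$ and then $\mathcal G_{\rm off}$.

By Property 1, some solution on $[0,\infty)$ satisfies $x(k_0)=(0,1,\dots,1)$. Repeated use of (9) gives $D(k)\ge1/2$ for all $k\ge k_0$. Hence (iii) fails. ∎

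*Remark:* For $n\ge3$, the sequence $\rho_k=1/(k+1)$ violates (i). Infinite total rooted time therefore does not guarantee consensus, and the total-time criterion for undirected networks [1], [2] does not extend to general directed ones.

### B. Networks Under Protocol (3)

In this subsection, protocol (3) is applied, $A$ is constant, and $\mathcal G$ is rooted. The edge exponents are arbitrary, and $0<\underline\alpha\le\bar\alpha<1$ denote lower and upper bounds for them. Constants may depend on $A$ and the exponents.

**Definition 1.** Let $(i_1,\dots,i_k)$, $1\le k<n$, be a list of distinct agents, and let $S_p=\{i_1,\dots,i_p\}$. For $p=1,\dots,k$, define successively
$$\mu_p=\min\Big(\{1\}\cup\{\alpha_{i_pi_r}\gamma_l:\ r\le l<p,\ i_r\in\mathcal N_{i_p}\}\Big),$$
$$\gamma_p=\max\Big(\{0\}\cup\{\mu_r/\alpha_{i_rj}:\ r\le p,\ j\in\mathcal N_{i_r}\setminus S_p\}\Big).$$
For a nonempty proper subset $S$ of $\mathcal I_n$, let $\gamma(S)$ be the least value of $\gamma_{|S|}$ over all orderings of $S$. Finally, let
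$$\Gamma=\min\big\{\max\{\gamma(S),\gamma(S')\}:\ S,S'\text{ nonempty and disjoint}\big\}.$$

To interpret these numbers, suppose that the list gives the highest agents in decreasing order, and that no agent descends faster than $\delta$. Then $\delta^{\mu_p}$ bounds the order of the upward pull on $i_p$, and $\delta^{\gamma_p}$ bounds the order of the gap below it.

The number $\Gamma$ does not depend on the sizes of the positive weights. Also, $\gamma_p$ depends only on the first $p$ entries of the list, so $\gamma_p\ge\gamma(S_p)$.

**Lemma 3.** $\Gamma\ge\underline\alpha^{\,n-2}/\bar\alpha^{\,n-1}>0$.

*Proof:* Of two disjoint sets, one omits a given root. For any ordering of that set, an edge enters each $S_p$. Induction on $p$ then gives $\mu_p\ge(\underline\alpha/\bar\alpha)^{p-1}$ and $\gamma_p\ge(\underline\alpha/\bar\alpha)^{p-1}/\bar\alpha$. Since $p\le n-1$, the bound follows. ∎

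The next two lemmas show that the gap estimates above hold and are attained.

**Lemma 4.** For every $B>0$ there is a constant $K_4$ with the following property. Suppose that $D(\xi)\le B$, $0<\delta\le1$ and $F(\xi)\ge-\delta\mathbf 1$. List the agents so that $\xi_{i_1}\ge\dots\ge\xi_{i_n}$. Then
$$g_p:=\xi_{i_p}-\xi_{i_{p+1}}\le K_4\delta^{\gamma_p},\qquad 1\le p<n.$$

*Proof:* We use induction on $p$. All implied constants are independent of $\xi$ and $\delta$. If $\gamma_p=0$, the bound $g_p\le B$ suffices. Otherwise choose $r\le p$ and $j\in\mathcal N_{i_r}\setminus S_p$ with $\gamma_p=\mu_r/\alpha_{i_rj}$.

A positive term of $F_{i_r}(\xi)$ comes from a neighbor $i_{r'}$ with $r'<r$. Write $\alpha=\alpha_{i_ri_{r'}}$. By the induction hypothesis and the definition of $\mu_r$,
$$(\xi_{i_{r'}}-\xi_{i_r})^\alpha\le\sum_{r'\le l<r}g_l^\alpha=O(\delta^{\mu_r}).$$
Since $F_{i_r}(\xi)\ge-\delta\ge-\delta^{\mu_r}$, every negative term is also $O(\delta^{\mu_r})$ in absolute value. The term belonging to $j$ is at most $-\underline a\,g_p^{\alpha_{i_rj}}$. Hence $g_p=O(\delta^{\gamma_p})$. There are finitely many lists, so one constant serves for all. ∎

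**Lemma 5.** There is $c_*\in(0,1]$ with the following property. If $\gamma(S)\le\Gamma$ and $0<d\le c_*$, then some vector $\xi$ satisfies
$$\xi\le d\,\mathbf 1_S,\qquad M(\xi)=d,\qquad F(\xi)\ge-(d/c_*)^{1/\Gamma}\mathbf 1.$$

*Proof:* Let $c=\min\{1,\underline a\}$ and $c_0=1$. Choose successively positive numbers $c_p\le c_{p-1}/n$ with
$$n\bar a(nc_p)^{\underline\alpha}\le c\,c_{p-1},\qquad1\le p<n.$$
Put $c_*=c_{n-1}$ and $\delta=(d/c_*)^{1/\Gamma}\le1$. Take an ordering $(i_1,\dots,i_k)$ of $S$ with $\gamma_k\le\Gamma$, and set
$$g_p=c_p\delta^{\gamma_p},\qquad\zeta_{i_p}=d-\sum_{l<p}g_l,\qquad\zeta_j=d-\sum_{l\le k}g_l\quad(j\notin S).$$
Since $g_k\ge c_*\delta^\Gamma=d$, we have $\zeta_j\le0$ outside $S$. These agents have the minimal state, so $F_j(\zeta)\ge0$.

Now consider agent $i_p$ and a neighbor $j\notin S_p$. The difference $\zeta_{i_p}-\zeta_j$ is the sum of those $g_l$ with $p\le l\le k$ and $j\notin S_l$. For each such $l$, we have $\gamma_l\ge\mu_p/\alpha_{i_pj}$. Thus
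$$(\zeta_{i_p}-\zeta_j)^{\alpha_{i_pj}}\le(nc_p)^{\underline\alpha}\delta^{\mu_p}.$$
The negative terms of $F_{i_p}(\zeta)$ therefore have total size at most $c\,c_{p-1}\delta^{\mu_p}$.

If $\mu_p=1$, this total is at most $\delta$. Otherwise $\mu_p=\alpha_{i_pi_r}\gamma_l$ for a neighbor $i_r$ with $r\le l<p$. That neighbor contributes a positive term of at least
$$\underline a\,g_l^{\alpha_{i_pi_r}}\ge c\,c_{p-1}\delta^{\mu_p}.$$
In both cases, $F_{i_p}(\zeta)\ge-\delta$.

Finally, let $\xi_i=\max\{\zeta_i,0\}$. If $\zeta_i\ge0$, then $F_i(\xi)\ge F_i(\zeta)$ by (4). If $\zeta_i<0$, then $\xi_i=m(\xi)$ and $F_i(\xi)\ge0$. So $\xi$ has all three properties. ∎

We now pass from these static estimates to trajectories. Say that nonempty sets $S,S'$ *mark the ends* of a vector $\xi$ with $D(\xi)>0$ if
$$\xi_i\ge M(\xi)-\tfrac18D(\xi)\quad(i\in S),\qquad\xi_i\le m(\xi)+\tfrac18D(\xi)\quad(i\in S').$$
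Such sets are necessarily disjoint.

**Lemma 6.** For every $B>0$ there is a constant $K_5$ with the following property. Suppose that $t_0<t_1$, $d=D(t_1)\in(0,B]$ and $D(t_0)\le2d$. Let $\delta=\min\{1,Nd/(t_1-t_0)\}$, with $N$ as in Lemma 2. Then some sets $S,S'$ mark the ends of $x(t_1)$ and satisfy
$$d\le K_5\,\delta^{\max\{\gamma(S),\gamma(S')\}}. \tag{10}$$

*Proof:* If $\delta=1$, take one highest and one lowest agent, and any $K_5\ge B$. Otherwise let $h=(t_1-t_0)/N$, so that $\delta h=d$. Define
$$\xi_i=\max_{0\le s\le h}\big(x_i(t_1+s)-\delta(h-s)\big).$$
By Lemma 2, $|\xi_i-x_i(t_1)|\le d/32$, where the lower bound comes from $s=h$.

At $s=0$ the expression being maximized equals $x_i(t_1)-d$. The maximum is therefore attained at some $s_i>0$. Since $x$ is continuously differentiable, the left derivative at $s_i$ gives $F_i(x(t_1+s_i))\ge-\delta$. By the definition of $\xi$,
$$x_j(t_1+s_i)-x_i(t_1+s_i)\le\xi_j-\xi_i\qquad\text{for all }j.$$
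Hence (4) gives $F(\xi)\ge-\delta\mathbf 1$.

List the agents in non-increasing order of $\xi$. Since $15d/16\le D(\xi)\le2B$, there is a first index $p$ with $g_p\ge d/(16n)$. Let $S=S_p$. For $i\in S$ we have $\xi_i\ge M(\xi)-d/16$, and so $x_i(t_1)\ge M(t_1)-d/8$. Lemma 4, with the bound $2B$, gives
$$d/(16n)\le K_4\delta^{\gamma_p}\le K_4\delta^{\gamma(S)}.$$
The same argument for $-x$ gives $S'$. ∎

**Theorem 3.** On a fixed rooted topology, protocol (3) solves the finite-time consensus problem if and only if $\Gamma>1$.

More precisely, for a solution with $D(0)>0$, let $d_l=2^{-l}D(0)$, and let $T_l$ be the first time at which $D=d_l$.

(i) For every $B>0$ there is $K_6$ such that, if $D(0)\le B$, then all $T_l$ are finite and
$$T_{l+1}-T_l\le K_6\,d_l^{1-1/\Gamma},\qquad l\ge0.$$

(ii) There are $\kappa>0$ and an open set of initial states, containing states of every sufficiently small positive range $D(0)$, on which
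$$T_{l+1}-T_l\ge\kappa\,d_l^{1-1/\Gamma},\qquad l\ge0.$$

*Proof:* *Step 1: The upper bound.* Suppose that $T_l<\infty$, $t>T_l$ and $d=D(t)\ge d_l/2$. Apply Lemma 6 on $[T_l,t]$. The two sets are disjoint, so the exponent in (10) is at least $\Gamma$. Since $\delta\le1$, we obtain $\delta\ge(d/K_5)^{1/\Gamma}$. Therefore
$$t-T_l\le Nd/\delta\le NK_5^{1/\Gamma}d^{1-1/\Gamma}.$$
As $d_l/2\le d\le d_l$, this proves (i).

*Step 2: Split states contract slowly.* Call a state *split* if its ends are marked by sets $S,S'$ with $\gamma(S),\gamma(S')\le\Gamma$. Suppose that $x(T_l)$ is split and that $d=d_l\le c_*$. Put $\delta_0=(d/c_*)^{1/\Gamma}$.

Let $\xi$ be the vector given by Lemma 5 for $S$ and the height $7d/8$. The function
$$y(s)=\xi+\big(m(T_l)-\delta_0s\big)\mathbf 1$$
satisfies $y(0)\le x(T_l)$ and $\dot y\le F(y)$. By Property 1,
$$M(T_l+s)\ge m(T_l)+\tfrac78d-\delta_0s.$$
The same argument for $-x$ and $S'$ gives
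$$m(T_l+s)\le M(T_l)-\tfrac78d+\delta_0s.$$
Thus $D(T_l+s)\ge\frac34d-2\delta_0s$, and
$$T_{l+1}-T_l\ge\frac{d}{8\delta_0}=\frac{c_*^{1/\Gamma}}{8}\,d_l^{1-1/\Gamma}. \tag{11}$$

*Step 3: The state is split again at the next halving.* The function $\gamma$ takes finitely many values. Choose $\Gamma'>\Gamma$ so that none of them lies in $(\Gamma,\Gamma')$.

In the situation of Step 2, apply Lemma 6 with $B=1$ on $[T_l,T_{l+1}]$. By (11), its parameter satisfies $\delta\le4N\delta_0$. If $x(T_{l+1})$ is not split, the exponent in (10) is at least $\Gamma'$. Then
$$d/2\le K_5(4N)^{\Gamma'}(d/c_*)^{\Gamma'/\Gamma}.$$
Since $\Gamma'/\Gamma>1$, there is $d_*\in(0,c_*]$ such that this fails for all $0<d\le d_*$.

By induction, if $x(0)$ is split and $D(0)\le d_*$, then every $x(T_l)$ is split and (11) holds for all $l$. If the pair $S,S'$ attains $\Gamma$ and $0<d<d_*$, a whole neighborhood of $d\,\mathbf 1_S$ consists of such initial states. This proves (ii).

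Finally, the convergence time is $\lim_lT_l$, and $\sum_ld_l^{1-1/\Gamma}$ is finite exactly when $\Gamma>1$. The criterion follows from (i) and (ii). ∎

*Remark:* A fixed graph without a root has two disjoint nonempty sets that no edge enters, so consensus fails on it. Theorem 3 therefore decides the finite-time consensus problem for (3) on all fixed topologies.

### C. Performance Analysis

We first determine how the convergence time depends on the initial state.

**Corollary 1.** In the setting of Theorem 1, suppose that $\mathcal G(t)$ is rooted for almost every $t$. Then the convergence time is at most
$$2^{q-1}K\max_iD(0)^{1-\alpha_i},$$
uniformly over all switching signals. This bound is optimal up to a factor independent of $D(0)$.

*Proof:* If $T\ge\tau_0$ and $D(T)>0$, then (6) for the single interval $[0,T]$ gives $T\le2^{q-1}K\tau_0$. Since $K\ge1$, the bound follows.

For optimality, take a fixed star with weights $\underline a$ and edges directed away from the center. Let leaf $i$ start at distance $D(0)$ from all the other agents. Direct integration shows that it needs a constant multiple of $D(0)^{1-\alpha_i}$ to reach them. Any agent can be chosen as this leaf. ∎

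**Corollary 2.** In the setting of Theorem 3, let $D(0)\le B$.

(i) If $\Gamma>1$, the convergence time is $O(D(0)^{1-1/\Gamma})$, and this order is attained as $D(0)\to0$.

(ii) If $\Gamma=1$, then $D(t)$ decays at least exponentially. On a nonempty open set of initial states, it is also bounded below by a decaying exponential.

(iii) If $\Gamma<1$, then $D(t)=O(t^{-\Gamma/(1-\Gamma)})$ as $t\to\infty$. This order is attained on a nonempty open set of initial states.

*Proof:* Sum the two bounds of Theorem 3 over $l$, and use $d_{l+1}\le D(t)\le d_l$ on $[T_l,T_{l+1}]$. ∎

Next we consider the choice of exponents. The following result applies when the topology is unknown to the designer.

**Corollary 3.** Protocol (3) solves the finite-time consensus problem for every fixed rooted network of $n$ agents and all exponents in $[\underline\alpha,\bar\alpha]$ if and only if
$$\bar\alpha^{\,n-1}<\underline\alpha^{\,n-2}.$$

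*Proof:* Sufficiency follows from Lemma 3 and Theorem 3.

For necessity, let agent $n$ have no neighbors. Give each agent $i<n$ the neighbor $i+1$, with exponent $\bar\alpha$. Give each agent $1<i<n$ also the neighbor $i-1$, with exponent $\underline\alpha$. For the list $(1,\dots,n-1)$, Definition 1 gives $\mu_p=(\underline\alpha/\bar\alpha)^{p-1}$ and $\gamma_p=\mu_p/\bar\alpha$. Also $\gamma(\{n\})=0$. Together with Lemma 3, this shows that $\Gamma=\underline\alpha^{\,n-2}/\bar\alpha^{\,n-1}$ for this network. ∎

When the topology is known, the exponents can be spread more widely.

**Corollary 4.** Let $\mathcal G$ be fixed and rooted. Suppose that every edge inside a strongly connected component lies on a directed cycle on which no edge has a larger exponent. Then $\Gamma\ge1/\bar\alpha$, and protocol (3) solves the finite-time consensus problem.

*Proof:* It suffices to show that $\gamma(S)\ge1/\bar\alpha$ for every nonempty $S$ that omits a root. Among the strongly connected components meeting $S$, choose one, $\mathcal C$, that cannot be reached from the others. Then every neighbor in $S$ of an agent in $\mathcal C$ belongs to $\mathcal C$.

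Fix any ordering of $S$. We show by induction on $p$ that $\mu_p=1$ whenever $i_p\in\mathcal C$. Let $i_r\in\mathcal N_{i_p}$ and $r\le l<p$. By hypothesis, there is a path in $\mathcal C$ from $i_p$ to $i_r$ whose exponents are at most $\alpha_{i_pi_r}$. This path enters $S_l$ at some $i_{r'}\in\mathcal C$ with $r'\le l$. Since $\mu_{r'}=1$, we get $\gamma_l\ge1/\alpha_{i_pi_r}$. Hence $\mu_p=1$.

Some edge enters $S\cap\mathcal C$, and by the choice of $\mathcal C$ it starts outside $S$. Thus $\gamma_{|S|}\ge1/\bar\alpha$. ∎

*Remark:* Corollary 4 covers a common exponent on any rooted graph. It also covers bidirectional components with symmetric exponents and arbitrary weights, so the detail-balance condition on the weights in [1, Theorem 4] is not needed.

## V. Examples

**Example 1 (Rare spanning trees).** Apply protocol (2) to three agents, and suppose that $R([k,k+1])=(k+1)^{-\beta}$ with $\beta\ge0$. With equal exponents, $q=2$, and finite-time consensus is guaranteed exactly when $\beta\le1/2$. With exponents $0.8$, $0.5$ and $0.4$, we have $q=3$, and the condition becomes $\beta\le1/3$.

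**Example 2 (Polynomial decay).** Consider the following instance of protocol (3), in which agent $3$ is a root:
$$\dot x_1=\operatorname{sig}(x_2-x_1)^{1/2},\qquad\dot x_2=\operatorname{sig}(x_1-x_2)^{1/8}+\operatorname{sig}(x_3-x_2)^{1/2},\qquad\dot x_3=0.$$
By the proof of Corollary 3, $\Gamma=1/2$. On an open set of initial states, $D(t)$ is therefore of exact order $1/t$. This is slower than the linear protocol on the same graph, although every exponent is below one.

**Example 3 (Symmetry of exponents is not enough).** Take four agents. Let the edges $1\to2$ and $2\to3$ have exponent $1/4$, and let the edges $3\to1$ and $4\to3$ have exponent $1/2$. No two agents are neighbors of each other, so the exponents extend to a symmetric array. Agent $4$ is a root, and $\gamma(\{4\})=0$. The list $(1,2,3)$ gives
$$(\mu_1,\mu_2,\mu_3)=(1,\tfrac12,\tfrac12),\qquad(\gamma_1,\gamma_2,\gamma_3)=(2,2,1).$$
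Hence $\Gamma\le1$, and protocol (3) fails to solve the finite-time consensus problem for every choice of positive weights.

## VI. Conclusion

For protocol (2), a fixed spanning tree can be replaced by the condition $\sum_kR([k,k+1])^q=\infty$ on an otherwise arbitrary bounded directed network. No weaker condition on these rooted times is sufficient. For protocol (3) on a fixed rooted network, finite-time consensus is equivalent to $\Gamma>1$, and $\Gamma$ also determines the worst-case rate.

Some questions remain. Theorem 3 does not cover edge-dependent exponents under switching, and its upper-bound constant is not explicit because Lemma 2 uses compactness. Definition 1 involves a search over orderings, and we do not know whether $\Gamma$ can be computed in polynomial time. Communication delays have not been considered.

## Appendix

*Carathéodory's Theorem ([16], Chapter 2):* Let $F(t,x)$ be measurable in $t$, continuous in $x$, and bounded on bounded sets. Through each point there is a local absolutely continuous solution of $\dot x=F(t,x)$. It can be continued in either time direction as long as it remains bounded. In particular, by Gronwall's inequality, it extends to the whole time axis under consideration if $\|F(t,x)\|\le L(1+\|x\|)$ for a constant $L$.

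*Periodicity Theorem ([13]; see also [14] and its references):* For each $n$ there is an integer $P_n$ with the following property. Let $X\subset\mathbb R^n$ be compact, and let $f:X\to X$ satisfy $\|f(\xi)-f(\zeta)\|_\infty\le\|\xi-\zeta\|_\infty$. Then for each $\xi\in X$ there is an integer $1\le p\le P_n$ such that $\lim_{k\to\infty}f^{kp}(\xi)$ exists. In Lemma 2, one may take $P=P_n!$.
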